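\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\val}{\mathsf{val}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\turn}[1]{\mathtt{turn}(#1)}
\newcommand{\dual}[1]{\mathtt{dual}(#1)}
\newcommand{\res}[1]{\mathtt{resign}(#1)}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\sh}{\mathsf{shift}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\AR}{\forall\mathbb{R}}

\begin{document}
\title{Eliminating Obligations from Blackwell Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee and Piterman added obligations to Blackwell games in order to
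define acceptance by p-automata. They defined the value of such a game through
an uncountable auxiliary game, rather than through probabilities of winning,
and proved determinacy for this value. They obtained a direct description of
the value for Markov chains and for finite turn-based parity games, and an
algorithm for the latter.

We show that obligation games are determined in the classical sense. Allow
each player to resign, which takes the play back to the last obligation and
gives the opponent a point. The result is an ordinary Blackwell game with a
Borel objective, and its value is the value of the obligation game. From an
obligation, one of the players wins it with probability~1. The construction
preserves finiteness and preserves being turn based. Along the way we describe
the value of every obligation game by choice sets.

We then eliminate obligations efficiently. The threshold problem for finite
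\emph{concurrent} parity games with obligations is polynomial-time many-one
equivalent to the threshold problem for concurrent reachability games without
obligations. It lies in $\ER\cap\AR$, and hence in PSPACE.
\end{abstract}

\section{Introduction}

Specifications of probabilistic systems both measure sets of paths and compare
the measures with thresholds. In p-automata \cite{HPW10} these two operations
can alternate without bound. To define acceptance for all such automata,
Chatterjee and Piterman \cite{CP17} introduced \emph{obligation games}. Some
configurations of such a game carry a bound ${\geq}r$ or ${>}r$. A
configuration with a bound is worth 1 to Player~0 if what she can secure from
it satisfies the bound, and is worth 0 otherwise. Every path that relies on
infinitely many obligations has to be winning.

The main theorem of \cite{CP17} states that Blackwell games with Borel
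objectives and obligations are determined. The value in that theorem is not
defined as a probability that a strategy guarantees. There are two obstacles.
A single path of measure 0 can change the value, and every obligation may call
for its own sequence of better and better strategies. The value is therefore
defined by a game in which Player~0 announces real numbers, modeled on
Martin's determinacy proof \cite{Mar98}.

Here we show that one additional move removes both obstacles. We treat the
last obligation passed as a \emph{checkpoint}. After every step, each player
may \emph{resign}. A resignation erases the play since the checkpoint and
gives the opponent a point. If the players return to one checkpoint forever,
then Player~0 wins when her long-run share of the points satisfies its
obligation. Otherwise, the path that survives is judged by the original
objective. This is an ordinary Blackwell game, and we prove that it has the
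value of the obligation game (Theorem~\ref{thm:resign}).

Consider the following Markov chain from \cite{CP17}. Location $s_1$ moves to
$s_2$ or to a sink $s_3$, each with probability $\frac12$. Location $s_2$ has
the obligation ${>}\frac12$ and moves to $s_1$. We start at $s_2$. If all paths
are winning, Player~0 wins by never resigning. Now make the single path
$(s_2s_1)^\omega$ losing, and let Player~1 resign exactly when $s_3$ is
reached. If Player~0 lets infinitely many returns to $s_2$ stand, the
surviving path is the losing one. If she does not, her share of the points is
almost surely at most $\frac12$. Thus, Player~1 wins with probability~1.
Resignations turn a path of measure 0 into a threat that an ordinary strategy
can carry out.

The proof goes through \emph{choice sets}, the sets of obligations that a
player undertakes to meet. In \cite{CP17} they describe the value in two
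special cases, in which optimal strategies exist. We test each obligation
against the value of an ordinary game, rather than against a strategy fixed in
advance. With this change they describe the value of every obligation game
(Theorem~\ref{thm:choice}).

We then turn to algorithms. The $\mathrm{NP}\cap\mathrm{co\mbox{-}NP}$ bound
of \cite{CP17} is for finite parity games that are turn based. We treat all
finite Blackwell parity games with obligations. A point is now replaced by a
tiny reward, and priorities are replaced by rewards on other scales. The
rewards are doubly exponentially small, but short sequences of $2\times2$
matrix games produce them with sufficient precision. This gives a polynomial
reduction to a single concurrent reachability game
(Theorem~\ref{thm:finite}).

\medskip
\noindent{\em Related works.}
We use Martin's determinacy theorems \cite{Mar75,Mar85,Mar98} and the version
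with chance moves of Maitra and Sudderth \cite{MS98}. Lemma~\ref{lem:martin}
is Martin's argument. Choice sets and dependencies come from \cite{CP17}.
L\'evy's zero-one law is a familiar tool in stochastic games, see, e.g.,
\cite{GH10}. Games and algorithms for probabilistic fixpoint logics with
thresholds or products appear in \cite{Mio12,CKP15,HS21}. We know of no
earlier translation of general obligation games to ordinary games, and of no
earlier algorithm for concurrent obligation games beyond the uniform ones of
\cite{CP17}.

For turn-based games without obligations, priorities have been replaced by
weights or probabilities of different orders of magnitude in
\cite{Jur98,CF11,BKZ25}. Concurrent parity values are nested fixpoints
\cite{dAM04} and iterated limits of discounted values \cite{dAHM03}, and a
quantitative form of these limits is used in \cite{ACSS24}.
Section~\ref{sec:rewards} is an additive variant of that idea. That concurrent
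games generate doubly exponentially small numbers is known from \cite{HKM09}.
Exact values of concurrent games without obligations are studied in
\cite{EY08,AC26}, and Ibsen-Jensen \cite{IJ26} approximates concurrent parity
values in polynomial time. Such approximation does not settle an obligation,
which asks for an exact comparison.

\section{Background}

\paragraph{Blackwell Games}
An \emph{arena} $(V,A_0,A_1,R)$ has a countable set $V$ of configurations and
finite action sets $A_0$ and $A_1$. At $v$ the players choose $a_0$ and $a_1$
simultaneously, and the next configuration is drawn from the finitely
supported distribution $R(v,a_0,a_1)$. A \emph{prefix} is an element of $V^+$.
A strategy of Player~$i$ maps prefixes to distributions on $A_i$. A prefix $w$
and strategies $\sigma$ of Player~0 and $\pi$ of Player~1 induce a measure
$\Prob_w^{\sigma,\pi}$ on $wV^\omega$. An \emph{ordinary} Blackwell game $H$ is
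an arena with a Borel set $\alpha\subseteq V^\omega$. Its values are
\[
\Val_0(H,w)=\sup_\sigma\inf_\pi\Prob_w^{\sigma,\pi}(\alpha),\qquad
\Val_1(H,w)=\sup_\pi\inf_\sigma\bigl(1-\Prob_w^{\sigma,\pi}(\alpha)\bigr).
\]

\begin{theorem}\label{thm:martin}
{\rm (a)} In a turn-based game without chance, with arbitrary sets of moves
and a Borel winning set, one player has a winning strategy
{\rm\cite{Mar75,Mar85}}.
{\rm (b)} On every arena and for every bounded Borel payoff, $\sup\inf$ and
$\inf\sup$ of the expected payoff agree. In particular, $\Val_0+\Val_1=1$
{\rm\cite{Mar98,MS98}}.
\end{theorem}

In turn-based games, a player who cannot move loses. For a real function $f$
on the successors of $v$, let $M_v(f)$ be the value of the matrix game with
entries $\sum_{v'}R(v,a_0,a_1)(v')f(v')$, in which Player~0 maximizes. The
operator $M_v$ is monotone, and $M_v(af+b)=aM_v(f)+b$ for $a\geq0$. Notation
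for configurations applies to a prefix through its last configuration.

\paragraph{Obligation Blackwell Games}
An \emph{obligation game} $G$ consists of an arena, a Borel set
$\alpha\subseteq V^\omega$, and a function
$O:V\to(\{\geq,>\}\times[0,1])\cup\{\bot\}$. Let
$\cO=\{v\mid O(v)\neq\bot\}$ and $\cN=V\setminus\cO$. A number $x$
\emph{meets} the obligation ${\bowtie}r$ if $x\bowtie r$.

The game $\dual G$ exchanges the players, complements $\alpha$, and replaces
${\geq}r$ by ${>}1-r$ and ${>}r$ by ${\geq}1-r$. We mark notions of $\dual G$
with a star. Thus, $x$ fails $O(v)$ iff $1-x$ meets $O^*(v)$. By the minimax
theorem, $M^*_v(1-f)=1-M_v(f)$.

We recall the turn-based game $\turn G$ of \cite{CP17}. A round starts from a
pair $(w,t)$ of a prefix and a \emph{claim} $t\in(0,1]$, and has three steps.
\begin{enumerate}
\item A target $\rho$ is fixed. If $O(w)=\bot$ then $\rho=t$. If $O(w)={>}r$
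then $\rho=r$. If $O(w)={\geq}r$ then Player~1 chooses $\rho\in(0,r)$.
\item Player~0 chooses a function $f$ from the successors of $w$ to $[0,1]$
with $M_w(f)>\rho$.
\item Player~1 chooses $v'$ with $f(v')>0$, and the next round starts from
$(wv',f(v'))$.
\end{enumerate}
Player~0 wins an infinite play if the limit of its prefixes is in $\alpha$.
The value $\val_0(G,w)$ is the supremum of the claims $t$ such that she wins
from $(w,t)$, with $\sup\emptyset=0$. At an obligation the claim is ignored,
so the value is 0 or 1. Finally, $\val_1(G,w)=\val_0(\dual G,w)$.

Starting from a prefix $w'v$ is the same as starting from $v$ with the Borel
objective $\{p\mid w'p\in\alpha\}$. We therefore state our results for an
initial configuration $v$.

\section{Choice Sets in Obligation Blackwell Games}

Fix an obligation game $G$ and an initial configuration $v$. An
\emph{obligation prefix} is a prefix that starts with $v$ and ends in $\cO$.
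A \emph{choice set} is a set $C$ of obligation prefixes. For a prefix $u$, let
$\nxt(u)=u\,\cN^*\cO$ and
\[
\beta(u,C)=(\alpha\cap u\,\cN^\omega)\ \cup\ (C\cap\nxt(u))\,V^\omega,
\qquad
b(u,C)=\sup_\sigma\inf_\pi\Prob_u^{\sigma,\pi}(\beta(u,C)).
\]
That is, $b(u,C)$ is the ordinary value of either meeting $C$ at the next
obligation or winning without another obligation. The set $\beta(u,C)$ is
Borel. If $D$ and $D^*$ partition $\nxt(u)$, then $\beta(u,D)$ and
$\beta^*(u,D^*)$ partition $uV^\omega$. So Theorem~\ref{thm:martin}(b) gives
\begin{equation}\label{eq:local}
b(u,D)+b^*(u,D^*)=1 .
\end{equation}
A choice set $C$ is \emph{good} if
\begin{itemize}
\item every path with infinitely many prefixes in $C$ is in $\alpha$, and
\item $b(u,C)$ meets $O(u)$ for every $u\in C$.
\end{itemize}
Its \emph{measure} $m(C)$ is $b(v,C)$ if $v\in\cN$. If $v\in\cO$, then $m(C)$
is 1 when $v\in C$ and 0 otherwise.

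\begin{lemma}\label{lem:partition}
There are good choice sets $C$ of $G$ and $C^*$ of $\dual G$ with
$m(C)+m^*(C^*)=1$.
\end{lemma}

\begin{proof}
Consider the following turn-based game on obligation prefixes. At $u$,
Player~0 chooses $D\subseteq\nxt(u)$ such that $b(u,D)$ meets $O(u)$, and
Player~1 chooses the next prefix from $D$. Player~0 wins an infinite play if
its limit is in $\alpha$. Call an obligation prefix \emph{first} if it is in
$\cN^*\cO$. By Theorem~\ref{thm:martin}(a), from each first prefix $u_0$ one
player has a winning strategy.

If it is Player~0, put into $C$ all prefixes that occur in plays from $u_0$
consistent with her strategy. A prefix determines all earlier choices of
Player~1, and so it occurs after exactly one history. Both conditions of
goodness follow for these prefixes.

Suppose it is Player~1. At a history that is consistent with his strategy and
ends in $u$, let $D^*$ be the set of his answers to all legal moves. The move
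$\nxt(u)\setminus D^*$ is not legal, as he would have to answer it outside
$D^*$. By~\eqref{eq:local}, $b^*(u,D^*)$ meets $O^*(u)$. For each $u'\in D^*$
fix one move that he answers with $u'$, and repeat from the resulting history.
Put $u_0$ and all prefixes obtained in this way into $C^*$. A path with
infinitely many of these prefixes is the limit of a play consistent with his
strategy, so it is not in $\alpha$.

Distinct first prefixes have no common extension. Hence, $C$ and $C^*$ are
good. They partition the first prefixes, which gives $m(C)+m^*(C^*)=1$,
directly if $v\in\cO$ and by~\eqref{eq:local} if $v\in\cN$.
\end{proof}

To relate choice sets to $\turn G$ we need Martin's argument \cite{Mar98} in
the following form.

\begin{lemma}\label{lem:martin}
Let $H$ be an ordinary game with objective $\beta$, and let
$0\leq t<\Val_0(H,u)$. Then Player~0 wins $\turn H$ from $(u,t)$, where we
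allow the initial claim to be 0.
\end{lemma}

\begin{proof}
Otherwise, Player~1 has a winning strategy. Fix $\epsilon>0$. We attach to
extensions $w$ of $u$ a number $t_w$ and, unless $w$ is \emph{abandoned}, a
history that is consistent with this strategy and ends in $(w,t_w)$. We start
with $t_u=t$.

Given the history of $w$, let $g(v')$ be the infimum of 1 and of all $f(v')$
such that $f$ is legal and is answered by $v'$. Then $M_w(g)\leq t_w$. Indeed,
otherwise $f=\max(0,g-\kappa)$ is legal for a small $\kappa>0$, and its answer
$v'$ has $f(v')<g(v')$. If $g(v')<1$, extend the history by a legal $f$ that is
answered by $v'$ and has $f(v')\leq g(v')+\epsilon2^{-|w|}$. If $g(v')=1$,
abandon $wv'$ and all its extensions, and give them the number~1.

In $H$, let Player~1 play at $w$ optimally in the matrix game $M_w(g)$. Against
every strategy of Player~0, the expectation of $t_w$ after any number of steps
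is at most $t+\epsilon$. So the play is abandoned with probability at most
$t+\epsilon$. A play that is never abandoned is not in $\beta$. Thus,
$\Val_0(H,u)\leq t+\epsilon$ for every $\epsilon>0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:choice}
For every obligation game $G$ and configuration $v$,
\[
\val_0(G,v)=\max\{m(C)\mid C\mbox{ is a good choice set}\},
\]
and $\val_0(G,v)+\val_1(G,v)=1$.
\end{theorem}

The second assertion is the determinacy theorem of \cite{CP17}. It comes out
of the proof of the first.

\begin{proof}
We show that $\val_0(G,v)\geq m(C)$ for every good $C$. If a round of
$\turn G$ starts at $u\in C$, its target satisfies $\rho<b(u,C)$. The same
holds at $u=v\in\cN$ when the claim is below $m(C)$. Player~0 follows the
strategy of Lemma~\ref{lem:martin} for the objective $\beta(u,C)$ from
$(u,\rho)$, until some $u'\in\nxt(u)$ is reached. Then $u'\in C$. Indeed,
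otherwise no extension of $u'$ is in $\beta(u,C)$, and her strategy would not
be winning, since in the game of Lemma~\ref{lem:martin} Player~1 can always
move. From $u'$ she starts anew. A play with finitely many such restarts is in
$\alpha$ by the definition of $\beta$. A play with infinitely many is in
$\alpha$ because $C$ is good.

We show, as in \cite{CP17}, that $\val_0(G,v)+\val_1(G,v)\leq1$. Otherwise,
there are winning strategies in $\turn G$ and in $\turn{\dual G}$ for claims
whose sum exceeds~1. We run them side by side and obtain in each round
functions with $M_w(f)+M^*_w(f^*)>1$. If $O(w)=\bot$ this is immediate. At an
obligation, we first obtain the function in the game where the obligation is
strict, and then choose the target in the other game close enough to its
threshold. It follows that $f(v')+f^*(v')>1$ for some $v'$. Both terms are
positive, so we can choose $v'$ in both games. The resulting path is both in
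$\alpha$ and in its complement, which is impossible.

Applying the first part to $G$ and to $\dual G$, with the sets of
Lemma~\ref{lem:partition}, now gives $\val_0(G,v)=m(C)$ and
$\val_1(G,v)=m^*(C^*)$.
\end{proof}

\section{Blackwell Games with Resignations}\label{sec:resign}

We define the ordinary game $\res G$. For $o\in\cO\cup\{\bot\}$, $v\in V$, and
$i\in\{0,1\}$, it has configurations $(o,v)$, $(o,v,i)$, and $\mathsf{r}_i(o)$.
The component $o$ is the checkpoint. We duplicate actions where necessary.
\begin{itemize}
\item At $(o,v)$ the actions $a_0,a_1$ lead to $(o,v',0)$ with probability
$R(v,a_0,a_1)(v')$.
\item At $(o,v,i)$ Player~$i$ \emph{passes} or, if $o\neq\bot$, may instead
\emph{resign}. Resigning leads to $\mathsf{r}_i(o)$ and from there to $(o,o)$.
\item Passing at $(o,v,0)$ leads to $(o,v,1)$. Passing at $(o,v,1)$ leads to
$(o,v)$ if $v\in\cN$ and to $(v,v)$ if $v\in\cO$. We call the latter step a
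\emph{commit}.
\end{itemize}
The configurations $\mathsf{r}_i(\bot)$ are not used and are omitted. The
initial configuration $\hat v$ is $(\bot,v)$ if $v\in\cN$. It is $(v,v)$ if
$v\in\cO$, and then the start counts as a commit.

A play from $\hat v$ maintains a \emph{current prefix} of $G$, initially $v$.
A step of the first kind appends $v'$ to it. A resignation cuts it back to
what it was at the last commit, which we call the \emph{checkpoint prefix}.
There are two kinds of plays.
\begin{enumerate}
\item There are finitely many resignations or infinitely many commits. Then
the current prefix converges to a path $p\in V^\omega$, and Player~0 wins iff
$p\in\alpha$.
\item There is a last commit, at some $o\in\cO$, and there are infinitely many
resignations. Let $\phi_n$ be the fraction of the first $n$ resignations that
are made by Player~1. Player~0 wins iff $\liminf_n\phi_n$ meets $O(o)$.
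\end{enumerate}
Both kinds form Borel sets, and $p$ is a Borel function of the play. So the
objective is Borel. It does not refer to the transition probabilities or to
any value of $G$. If $G$ is finite, then $\res G$ has $O(|V|^2)$
configurations. If $G$ is turn based, then so is $\res G$.

\begin{theorem}\label{thm:resign}
For every obligation game $G$, configuration $v$, and $i\in\{0,1\}$,
\[
\val_i(G,v)=\Val_i(\res G,\hat v).
\]
If $v\in\cO$, the player whose value is 1 has a strategy in $\res G$ that wins
with probability 1 against every strategy of the opponent.
\end{theorem}

The difficulty is that an attempt to meet an obligation may last forever, and
then it cannot be repeated. So a player must recognize a failing attempt after
finitely many steps. She resigns when her guaranteed chance becomes small. By
L\'evy's zero-one law, the infinite attempts that she does not give up are
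almost surely won.

\begin{proof}
Let $C$ be a good choice set. A \emph{trial} starts after a commit or a
resignation and lasts until the next commit or resignation, if there is one.
We give a strategy for Player~0 that wins almost surely once the first
checkpoint prefix is in $C$.

Consider the $n$th trial of the play, with checkpoint prefix $u\in C$, and
write $\beta=\beta(u,C)$. Player~0 fixes a strategy $\sigma$ on the arena of
$G$ that guarantees probability at least $b(u,C)-\frac1n$ for $\beta$ from
$u$. For a proper extension $w$ of $u$, let
\[
g(w)=\inf_\pi\Prob_w^{\sigma,\pi}(\beta).
\]
She chooses her actions by $\sigma$, and resigns as soon as the current prefix
$w$ has $g(w)<\frac1n$. If $w\in\nxt(u)\setminus C$ then $g(w)=0$. So every
checkpoint prefix is in $C$, and she wins every play with infinitely many
commits.

Fix a strategy of Player~1 and condition on the history up to the start of
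this trial. While the trial lasts, the history is determined by the current
prefix. So his choices of actions define a strategy $\pi$ on the arena of $G$,
which we complete arbitrarily. Resignations only remove probability, and hence
the trial reaches a prefix $w$ with probability at most
$\Prob_u^{\sigma,\pi}(wV^\omega)$. We draw two conclusions.

\emph{(a) With probability 0 the trial is infinite and its path is not in
$\alpha$.} For every Borel set $B$, the probability that the trial is infinite
with path in $B$ is at most $\Prob_u^{\sigma,\pi}(B)$. This holds for
cylinders, hence for open sets, and hence for all $B$ by outer regularity. The
path of an infinite trial is in $u\,\cN^\omega$, and all its prefixes $w$
beyond $u$ satisfy $\Prob_w^{\sigma,\pi}(\beta)\geq g(w)\geq\frac1n$. By
L\'evy's zero-one law, these conditional probabilities converge
$\Prob_u^{\sigma,\pi}$-almost surely to the indicator of $\beta$. So almost
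all such paths are in $\beta\cap u\,\cN^\omega\subseteq\alpha$.

\emph{(b) Player~0 resigns in this trial with probability at most
$1-b(u,C)+\frac2n$.} Let $X$ be the set of prefixes at which she would end the
trial by resigning if Player~1 always passed. No element of $X$ extends
another. The probability in question is at most
$q=\Prob_u^{\sigma,\pi}(XV^\omega)$. Change $\pi$ from each $w\in X$ onwards
so that $\beta$ has probability less than $\frac1n$ from $w$. This does not
change $q$, and the guarantee of $\sigma$ gives
$b(u,C)-\frac1n\leq1-q+\frac1n$.

Let $Y_n$ indicate that the $n$th trial exists and ends with a resignation of
Player~0. Let $\mathcal F_n$ be generated by the play up to the start of that
trial, or by the whole play if the trial never starts. The variables
$Y_n-\mathbb E[Y_n\mid\mathcal F_n]$ are bounded martingale differences, so
their averages tend to 0 almost surely. By (b), on almost every play of the
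second kind with last checkpoint prefix $u$ we have
\begin{equation}\label{eq:share}
\liminf_n\phi_n\ \geq\ b(u,C),
\end{equation}
and $b(u,C)$ meets $O(u)$. A play with finitely many commits and resignations
has an infinite trial, and is covered by (a). So the strategy wins almost
surely.

If $v\in\cN$, nobody can resign before the first commit. Until then, Player~0
plays $\epsilon$-optimally for $\beta(v,C)$. In both cases we obtain
$\Val_0(\res G,\hat v)\geq m(C)$.

The same argument applies to Player~1 and a good choice set $C^*$ of
$\dual G$, since it did not use the order in which the players may resign.
For him,~\eqref{eq:share} reads $\limsup_n\phi_n\leq1-b^*(u,C^*)$, and the
right-hand side fails $O(u)$. Thus, $\Val_1(\res G,\hat v)\geq m^*(C^*)$. By
Theorem~\ref{thm:choice}, $\Val_i(\res G,\hat v)\geq\val_i(G,v)$ for both $i$.
Both pairs of values sum to 1, so equality holds. If $v\in\cO$, the winner has
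a good choice set that contains $v$, and the strategy above wins almost
surely.
\end{proof}

We note that some condition beyond $\omega$-regular ones is needed here. The
value of a finite $\omega$-regular game is continuous in the transition
probabilities as long as their supports are fixed \cite{Cha12}, while the
value of an obligation jumps. So a value-preserving construction that only
copies the probabilities cannot always produce a finite $\omega$-regular game.

\section{Algorithmic Analysis of Concurrent Obligation Games}

In this section $G$ is finite, with rational probabilities and thresholds
written in binary. The objective is given by priorities $c:V\to[0..k]$. A path
is in $\alpha$ if the least priority that it visits infinitely often is even.
We write $n=|V|$, assume $k\leq n$, and let $|G|$ be the length of the input.
The \emph{threshold problem} asks whether $\val_0(G,v)\bowtie r$, given $G$,
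$v$, a rational $r\in[0,1]$, and ${\bowtie}\in\{\geq,>\}$.

\begin{theorem}\label{thm:finite}
From an instance of the threshold problem one can compute in polynomial time
an ordinary finite concurrent reachability game $H$ and a configuration $h$
such that $\Val_0(H,h)>\frac12$ if the answer is positive and
$\Val_0(H,h)<\frac12$ if it is negative.
\end{theorem}

Add a new configuration with obligation ${\bowtie}r$ whose only successor is
$v$. By Theorem~\ref{thm:choice}, its value is 1 iff $\val_0(G,v)\bowtie r$. So
it is enough to decide membership in
\[
U=\{o\in\cO\mid\val_0(G,o)=1\}.
\]
We first describe $U$ by dependencies, then replace priorities by rewards, and
finally construct $H$.

\subsection{Dependencies}

For $D\subseteq\cO\times[0..k]$ let $G_D$ be the following ordinary game on
the \emph{positions} $V\times[0..k]$. A position $(v,i)$ with $v\in\cO$ is
terminal, with payoff 1 if it is in $D$ and 0 otherwise. A position $(v,i)$
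with $v\in\cN$ has priority $c(v)$, and moves as $v$ does, with $v'$ replaced
by $(v',\min(i,c(v')))$. An infinite play pays 1 if it satisfies the parity
condition and 0 otherwise. Let $z_D$ be the value vector of $G_D$. For a real
vector $z$ on the positions and for $o\in\cO$, put
\[
M_{(v,i)}(z)=M_v\bigl(v'\mapsto z(v',\min(i,c(v')))\bigr),\qquad
b_o(D)=M_{(o,k)}(z_D).
\]
If $u$ ends in $o$, then $b_o(D)=b(u,C)$, where $C$ contains $ux\in\nxt(u)$ iff
the last configuration and the least priority of $x$ form a pair in $D$.

\begin{lemma}\label{lem:dep}
There are sets $D_o\subseteq U\times[0..k]$, for $o\in U$, such that
$b_o(D_o)$ meets $O(o)$ and the following holds. In the graph with an edge
labeled $i$ from $o$ to $o'$ for each $(o',i)\in D_o$, the least label of
every cycle is even.
\end{lemma}

\begin{proof}
Consider a finite turn-based parity game. At $o\in\cO$ Player~0 chooses $D$
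such that $b_o(D)$ meets $O(o)$. Player~1 chooses $(o',i)\in D$, and the play
passes priority $i$ and continues at $o'$. Both players have memoryless
winning strategies on their winning regions \cite{EJ91}. The strategy of
Player~0 gives sets $D_o$ as required, with her winning region in place of
$U$. Unfolding these sets from $o$ gives a good choice set that contains $o$.
So her region is contained in $U$.

For $o$ in the region of Player~1, let $D^*_o$ be the set of his answers at
$o$. As in Lemma~\ref{lem:partition}, its complement is not a legal move, so
$b^*_o(D^*_o)$ meets $O^*(o)$. Unfolding the sets $D_o^*$ gives a good choice
set of $\dual G$ that contains $o$. By Theorem~\ref{thm:choice}, $o\notin U$.
\end{proof}

The sets $D_o$ are used only in the analysis. The reduction does not compute
them.

\subsection{Priorities as Small Rewards}\label{sec:rewards}

Let $\varepsilon=(\varepsilon_0,\ldots,\varepsilon_k)$ be positive. Put
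$e_j=\varepsilon_j/2$ for even $j$ and $e_j=-2\varepsilon_j$ for odd $j$. A
vector $z$ with entries in $[0,1]$ is an \emph{$\varepsilon$-supersolution} of
$G_D$ if $z=1$ on $D$ and every non-terminal position $x$ satisfies
\begin{equation}\label{eq:super}
z(x)\ \geq\ \min\{1,\ M_x(z)+e_{c(x)}\}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $\lambda>0$ and $\Delta\geq1$. There is $\varepsilon$, with
$\varepsilon_0$ as small as we wish and
$\varepsilon_{j+1}\leq\varepsilon_j^\Delta$ for all $j<k$, such that every
$\varepsilon$-supersolution $z$ of $G_D$ satisfies $z\geq z_D-\lambda$.
\end{lemma}

\begin{proof}
Let $X_j$ be the set of non-terminal positions of priority $j$. Let $S_jz$ be
the value vector of the variant of $G_D$ that stops, with payoff $z$, at
terminal positions and at positions of priority less than $j$. Thus,
$S_{k+1}z=z$. If $t\geq0$ and $z'\leq z+t$ on these stopping positions, then
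$S_jz'\leq S_jz+t$. In particular, $S_j$ is continuous. We use two standard
facts (cf.~\cite{dAM04}).
\begin{itemize}
\item[(i)] The vector $s=S_jz$ satisfies $s=S_{j+1}s$, and $s(x)=M_x(s)$ for
$x\in X_j$. This is the optimality principle, as the parity condition does not
depend on prefixes.
\item[(ii)] If $j$ is odd and $z(x)\geq M_x(S_{j+1}z)$ for all $x\in X_j$, then
$z\geq S_jz$ on $X_j$. Indeed, from each visit to $x\in X_j$ Player~1 plays
optimally for $M_x(S_{j+1}z)$ and then almost optimally for $S_{j+1}z$, with
summable errors. Plays with infinitely many such visits pay~0, so Fatou's
lemma gives the bound.
\end{itemize}

We prove the following by downward induction on $j$. For every $\lambda>0$
there are $\varepsilon_j,\ldots,\varepsilon_k$, with $\varepsilon_j$ as small
as we wish and $\varepsilon_{i+1}\leq\varepsilon_i^\Delta$, such that every
$z$ with entries in $[0,1]$ that satisfies~\eqref{eq:super} on
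$X_j\cup\cdots\cup X_k$ has $z\geq S_jz-\lambda$. For $j=k+1$ this is trivial.
For $j=0$ it gives the lemma, because $S_0z\geq z_D$ when $z=1$ on $D$.

In the step we first choose $\varepsilon_j$. We then apply the induction
hypothesis with $\varepsilon_{j+1}\leq\varepsilon_j^\Delta$ and with accuracy
$\lambda'=\min(\lambda/2,\varepsilon_j/4)$, so that $z\geq S_{j+1}z-\lambda'$.
Let $s=S_jz$. It is enough to show $z\geq s-\lambda/2$ on $X_j$. Indeed, then
$S_{j+1}z\geq S_{j+1}s-\lambda/2=s-\lambda/2$, and so $z\geq s-\lambda$.

Let $j$ be even. Any $\varepsilon_j$ will do. Suppose that the maximum $t$ of
$s-z$ on $X_j$ is positive, and is attained at $x$. Then $z(x)<1$, and
by~\eqref{eq:super} and (i),
\[
z(x)\geq M_x(S_{j+1}z)-\lambda'+\varepsilon_j/2
>M_x(S_{j+1}s)-t=s(x)-t .
\]
This contradicts the choice of $x$.

Let $j$ be odd. By (ii), continuity, and compactness, the following holds for
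all small enough $\varepsilon_j$. Every $z$ with entries in $[0,1]$ and with
$z(x)\geq M_x(S_{j+1}z)-3\varepsilon_j$ on $X_j$ has $z\geq S_jz-\lambda/2$ on
$X_j$. Choose such an $\varepsilon_j$. The required inequality follows
from~\eqref{eq:super} and $z\geq S_{j+1}z-\lambda'$.
\end{proof}

Lemma~\ref{lem:limit} gives no bounds, but quantifier elimination supplies
them. Call a sequence $(t_0,t_1,\ldots)$ of positive numbers
\emph{$\Delta$-sparse} if $t_0\leq2^{-\Delta}$ and $t_{j+1}\leq t_j^\Delta$ for
all~$j$.

\begin{lemma}\label{lem:sparse}
There is a polynomial $P$ with the following property. Let
$\Delta\geq2^{P(|G|)}$, let $(\gamma,\varepsilon_0,\ldots,\varepsilon_k)$ be
$\Delta$-sparse, and let $b_o(D)$ meet $O(o)$. Then every
$\varepsilon$-supersolution $z$ of $G_D$ satisfies
\[
M_{(o,k)}(z)>r-\gamma/4\ \mbox{ if }O(o)={\geq}r,\qquad
M_{(o,k)}(z)>r+\gamma\ \mbox{ if }O(o)={>}r .
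\]
\end{lemma}

\begin{proof}
Let $B$ be the set of tuples $(\gamma,\varepsilon)$ for which some
supersolution violates the conclusion. An inequality $M_x(z)\leq t$ says that
some distribution on $A_1$ holds every action in $A_0$ to at most $t$. So $B$
is defined by an existential formula over the reals, with quadratic
polynomials, whose size is polynomial in $|G|$ independently of $o$ and $D$.

We use the following form of quantifier elimination
\cite[Theorem~14.16]{BPR06}. Consider an existential formula with $N$ bound
and $K$ free variables, whose polynomials have degree at most 2 and integer
coefficients of $\tau$ bits. It is equivalent to a Boolean combination of sign
conditions on integer polynomials of degree $2^{O(N)}$ with coefficients of
$\tau2^{O(NK)}$ bits. So, for a suitable $P$, the set $B$ is defined by signs
of polynomials that have total degree $d\leq\Delta-1$ and whose coefficients
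have absolute values summing to less than $2^\Delta$.

A nonzero polynomial of this kind has the same sign on all $\Delta$-sparse
tuples $(t_0,\ldots,t_{k+1})$. To see this, take its monomial with the
lexicographically least exponents, read from the last variable to the first.
The ratio of any other of its monomials to this one is at most $t_0$, or at
most $t_jt_{j-1}^{-d}\leq t_{j-1}\leq t_0$ for some $j\geq1$. As
$t_0\leq2^{-\Delta}$, the chosen monomial determines the sign.

It follows that $B$ contains either all $\Delta$-sparse tuples or none. Choose
$\gamma\leq2^{-\Delta}$, with $2\gamma<b_o(D)-r$ if the obligation is strict.
Lemma~\ref{lem:limit} with $\lambda=\gamma/8$ extends $\gamma$ to a
$\Delta$-sparse tuple for which every supersolution has
$M_{(o,k)}(z)\geq b_o(D)-\gamma/8$. This tuple is not in $B$.
\end{proof}

Lemmas~\ref{lem:dep}--\ref{lem:sparse} also hold for $\dual G$, with the same
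proofs, after exchanging ``even'' and ``odd''. We take one $P$ for both games.

\subsection{Reduction to Reachability Games}

We describe $H$ by a system of equations. Its terms are built from variables
and the constants $1$ and $-1$ by $\max$, $\min$, rational convex
combinations, and values of matrix games. Each variable and each distinct
subterm becomes a configuration of $H$, with the evident moves. The constant
$1$ is the target and $-1$ is a losing sink. By the optimality principle,
$2\Val_0(H,\cdot)-1$ is a solution of the system. We design the system so that
\emph{every} solution identifies $U$.

\paragraph{Small Rewards}
For $-1<x<1$ put $y_0=1$, and let $y_{m+1}$ be the value of the matrix game
\[
\begin{pmatrix}-1&y_m\\ y_m&x\end{pmatrix}.
\]
Let $t_m=y_m-x$. If $t_m>0$ the matrix has no saddle point, and the formula for
$2\times2$ games gives $t_{m+1}=t_m^2/(1+x+2t_m)>0$. So each step squares the
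number $1+(1+x)/t_m$, and
\[
t_m(x)=\frac{1+x}{\bigl(2/(1-x)\bigr)^{2^m}-1}.
\]
For $m\geq1$ and $|x|\leq\frac14$ we have $(2/(1-x))^{2^m}>2$, so the derivative
of $\ln t_m$ has absolute value at most $3\cdot2^m$. Hence,
\begin{equation}\label{eq:error}
\bigl|\ln\bigl(t_m(x)/t_m(0)\bigr)\bigr|\leq3\cdot2^m|x| .
\end{equation}
For $a=t_m(0)=1/(2^{2^m}-1)$ we write $\up_a(x)$ for the term $y_m$. It needs
$m$ configurations, and for $x$ near 0 it adds approximately $a$ to $x$.
Exchanging the constants $1$ and $-1$ gives a term $\down_a(x)$ with value
$-\up_a(-x)$. Let $\sh^i_a$ be $\up_a$ for even $i$ and $\down_a$ for odd $i$.

\paragraph{The System}
Let $\ell=P(|G|)+n+k+10$ and $s_j=1/(2^{2^{j\ell}}-1)$. Then
$s_{j+1}\leq s_j^{2^\ell}$. For $i\in[0..k]$ we set
\[
\gamma=s_1,\qquad\delta=s_2,\qquad\theta_i=s_{3+i},\qquad
\eta=\theta_{k+1}=s_{k+4},\qquad\zeta_i=s_{k+5+i}.
\]
These numbers are never written down. In particular, $\delta$ and $-\delta$
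are the terms $\up_\delta(0)$ and $\down_\delta(0)$, where 0 is the average of
$1$ and $-1$. Write $[x]_a^b$ for $\max(a,\min(b,x))$.

For each $o\in\cO$ there are variables $x_o$, $\lo_o$, $\hi_o$, and $y_o(v,i)$
for all positions $(v,i)$. With $O(o)={\bowtie}r$, their equations are
\begin{align*}
\lo_o&=\down_\eta(x_o),\qquad\hi_o=\up_\eta(x_o),\\
y_o(v,i)&=\Bigl[\sh^{c(v)}_{\zeta_{c(v)}}\bigl(M_{(v,i)}(y_o)\bigr)
\Bigr]_{\lo_o}^{\hi_o}&&(v\in\cN),\\
y_o(v,i)&=\Bigl[\sh^{i}_{\theta_i}(x_v)\Bigr]_{\lo_o}^{\hi_o}&&(v\in\cO),\\
x_o&=\Bigl[\tfrac13M_{(o,k)}(y_o)+\tfrac13\bigl(r\,\lo_o+(1-r)\hi_o\bigr)
+\tfrac13g_o\Bigr]_{-\delta}^{\delta}.
\end{align*}
The term $g_o$ breaks ties. It is $\up_\gamma(0)$ if $\bowtie$ is $\geq$ and
$\down_\gamma(0)$ if $\bowtie$ is $>$, with the constants $-1$ and $1$ replaced
everywhere, also inside 0, by $\lo_o$ and $\hi_o$.

The system follows Section~\ref{sec:resign}. The bounds $\lo_o$ and $\hi_o$ are
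the two resignations: they return to $o$ and subtract or add a point of size
$\eta$. The rewards $\zeta_i$ are much smaller than a point and evaluate the
parity condition inside a trial. The rewards $\theta_i$ are much larger than a
point and evaluate it along the commits. The game $H$ has polynomial size and
can be written down in polynomial time.

\begin{lemma}\label{lem:sign}
In every solution of the system, $x_o>0$ for $o\in U$ and $x_o<0$ for
$o\in\cO\setminus U$.
\end{lemma}

\begin{proof}
Our choice of $\ell$ ensures $\gamma<1/(8n)$ and
$600\cdot2^{(2k+5)\ell}\gamma\leq1$. Also, $s_{j+1}\leq\gamma s_j$ for all
$j\geq1$. For $|x|\leq2\delta\leq2\gamma^2$ and $m\leq(2k+5)\ell$, the bound
in~\eqref{eq:error} is at most $\gamma/100$. So, on such arguments, each of our
terms $\up_a$ and $\down_a$ moves its argument by an amount between
$(1-\kappa)a$ and $(1+\kappa)a$, where $\kappa=\gamma/50$.

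Fix a solution. We have $|x_o|\leq\delta$ for all $o$. Hence,
$-2\delta\leq\lo_o<x_o<\hi_o\leq2\delta$, and all $y_o(v,i)$ and
$M_{(v,i)}(y_o)$ lie in $[\lo_o,\hi_o]$. So the estimate applies to all shifts
in the first three lines of the system. Take the sets $D_o$ of
Lemma~\ref{lem:dep}. Put $\tau_i=\theta_i/2$ for even $i$ and
$\tau_i=-2\theta_i$ for odd $i$. We claim:
\begin{equation}\label{eq:descent}
\mbox{if $o\in U$ and $x_o<\delta$, then }x_o>x_{o'}+\tau_i-2\eta
\mbox{ for some }(o',i)\in D_o .
\end{equation}
It is enough to find $(o',i)\in D_o$ with $y_o(o',i)<\hi_o$, for then
$\sh^i_{\theta_i}(x_{o'})<\hi_o\leq x_o+2\eta$. Suppose that there is none.

Call $(t-\lo_o)/(\hi_o-\lo_o)$ the \emph{level} of $t$, and let $z$ be the
vector of levels of $y_o$. Then $z=1$ on $D_o$. Put
$\varepsilon_j=\zeta_j/(2\eta)$. Since $\hi_o-\lo_o$ is between
$2\eta(1-\kappa)$ and $2\eta(1+\kappa)$, a shift by $\zeta_j$ changes the level
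by an amount between $\varepsilon_j/2$ and $2\varepsilon_j$. So $z$ is an
$\varepsilon$-supersolution of $G_{D_o}$. For $\Delta=2^{\ell-1}$ the tuple
$(\gamma,\varepsilon)$ is $\Delta$-sparse, because
\[
\gamma\leq2^{-\Delta},\qquad
\varepsilon_0\leq\eta^{2\Delta-1}\leq\gamma^\Delta,\qquad
\varepsilon_{j+1}\leq\zeta_j^\Delta/(2\eta)\leq\varepsilon_j^\Delta .
\]
Consider the three terms that are averaged in the equation of $x_o$. The first
has level $M_{(o,k)}(z)$ and the second has level $1-r$. Matrix values commute
with increasing affine maps, so $g_o$ has level $(1+\gamma)/2$ if
$O(o)={\geq}r$ and level $(1-\gamma)/2$ if $O(o)={>}r$. In both cases,
Lemma~\ref{lem:sparse} shows that the average has level greater than
$\frac12+\frac\gamma{12}$. The level of $x_o$ is at most
$\frac12+\frac\kappa2$, so the average exceeds $x_o$. But since $x_o<\delta$,
its equation says that $x_o$ is at least the average. This contradiction
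proves~\eqref{eq:descent}.

Start at $o\in U$, and follow edges given by~\eqref{eq:descent} as long as the
current obligation has $x$-value below $\delta$. Suppose that this walk closes
a simple cycle. Its least label $j$ is even, so summing~\eqref{eq:descent}
around it gives
\[
0>\theta_j/2-2n\theta_{j+1}-2n\eta\geq\theta_j\bigl(\tfrac12-4n\gamma\bigr)>0 .
\]
Hence, in fewer than $n$ steps the walk reaches an obligation with $x$-value
$\delta$. Summing along the walk gives
$x_o\geq\delta-4n\theta_0\geq\delta(1-4n\gamma)>0$.

Finally, negate all values and exchange $\lo_o$ with $\hi_o$. This exchanges
$\up$ with $\down$, replaces $M$ by $M^*$, and replaces $r$ by $1-r$. The
result solves the system of $\dual G$, in which the odd priorities are
winning. By Theorem~\ref{thm:choice}, the obligations of value 1 in $\dual G$
are those of $\cO\setminus U$. So the same argument gives $-x_o>0$ for them.
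\end{proof}

Theorem~\ref{thm:finite} follows by applying Lemma~\ref{lem:sign} to the
solution $2\Val_0(H,\cdot)-1$, with $h$ the variable $x_o$ of the added
obligation.

Recall that $\ER$ is the class of problems that reduce in polynomial time to
the existential theory of the reals, and that $\AR$ is the class of their
complements.

\begin{corollary}
The threshold problem for finite Blackwell parity games with obligations is
polynomial-time many-one equivalent to the threshold problem for concurrent
reachability games. It is in $\ER\cap\AR$, and hence in {\rm PSPACE}.
\end{corollary}

\begin{proof}
One reduction is Theorem~\ref{thm:finite}. For the other, a reachability game
with an absorbing target is a parity game with no obligations, and
$\val_0=\Val_0$ for such games by Theorem~\ref{thm:choice}.

The system has a solution. By Lemma~\ref{lem:sign}, $o\in U$ iff some solution
has $x_o>0$, and $o\notin U$ iff some solution has $x_o<0$. Both are
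existential sentences of polynomial size, as the value of a matrix game is
certified by one distribution for each player. Finally,
$\ER\subseteq\mathrm{PSPACE}$ \cite{Can88}.
\end{proof}

A recent preprint places $\ER$, and with it our problem, in the counting
hierarchy \cite{OAI26}.

The game $H$ preserves the answer to a comparison and not the value itself.
Suppose that some polynomial-time translation to ordinary parity games
preserved values even within $\frac14$. As obligations have value 0 or 1, the
approximation algorithm of \cite{IJ26} would then solve the exact threshold
problem for concurrent reachability games in polynomial time. That problem is
at least as hard as the square-root sum problem \cite{EY08}.

\section{p-Automata}

Let $A$ be a p-automaton with countably many states, and let $K$ be a
countable, finitely branching Markov chain. In \cite{CP17}, $A$ accepts $K$ if
the initial configuration of a turn-based obligation game $G_{K,A}$ has
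value~1. The earlier definition \cite{HPW10} used only ordinary games, but it
needed a sequence of them and covered only uniform automata. In fact, one
ordinary game suffices for every automaton.

\begin{corollary}
If $A$ accepts $K$, then Player~0 wins the turn-based stochastic game
$\res{G_{K,A}}$ with probability~1. Otherwise, Player~1 wins it with
probability~1.
\end{corollary}

\begin{proof}
The initial condition of $A$ is a finite positive Boolean combination of
obligations. So the game before the first commit is a finite game without
chance, and both players have optimal strategies in it. This is the only part
of the proof of Theorem~\ref{thm:resign} in which the winning probability
loses an $\epsilon$.
\end{proof}

\section{Conclusions and Future Work}

We showed that the value of every Blackwell game with a Borel objective and
obligations is the classical value of an ordinary Blackwell game, obtained by
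letting the players resign. The value is also the measure of a best choice
set. For finite concurrent games, obligations and parity conditions together
can be reduced to reachability in polynomial time.

Every $\omega$-regular objective reduces to parity by a product with a
deterministic automaton. So finite concurrent Rabin, Streett, and Muller games
with obligations are decidable as well. The product may be exponential, and we
have not determined the exact complexity of these games. Our strategies in
$\res G$ count trials and remember the current prefix. It would be interesting
to know how much of this memory is necessary when $G$ is finite.

\end{document}
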